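\documentclass[11pt]{amsart}
\usepackage{geometry}
\usepackage[parfill]{parskip}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\LieG}{\mathfrak{g}}
\newcommand{\LieK}{\mathfrak{k}}
\newcommand{\LieA}{\mathfrak{a}}
\newcommand{\LieP}{\mathfrak{p}}
\newcommand{\LieN}{\mathfrak{n}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cG}{\tilde{\mathcal{G}}}
\newcommand{\cC}{\tilde{\mathcal{C}}}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}

\title[The Higson-Mackey Analogy via Right Translations]
{The Higson-Mackey Analogy for Finite \\ Extensions via Right Translations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

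\begin{abstract}
Skukalek showed that Higson's form of the Mackey analogy, and with it the Baum-Connes conjecture with trivial coefficients, holds for every finite extension of a connected complex semisimple Lie group. We give a simpler proof. It rests on one observation: on minimal $K$-types, the intertwining operators between induced representations are spanned by right translations, and these are the same for the group and for its motion group. The bijection of duals can be read off from this, and the Stone-Weierstrass theorem then yields the statements about $C^*$-algebras. The argument needs neither projective representations nor twisted crossed products, and it proves the connected case along the way.
\end{abstract}

\maketitle

\section{Introduction}

Let $\tilde G$ be a Lie group whose identity component $G$ is complex semisimple and of finite index. A maximal compact subgroup $\tilde K$, with identity component $K$, determines a motion group $\tilde G_0 = \tilde K \ltimes \LieG/\LieK$ and a deformation $\{\tilde G_t \mid t \in [0,1]\}$ with $\tilde G_t = \tilde G$ for $t>0$. Mackey \cite{Mackey75} proposed that a semisimple group and its motion group should have parallel representation theories. By a theorem of Connes \cite[Section II.10]{Connes}, the Baum-Connes conjecture with trivial coefficients for $\tilde G$ amounts to the constancy of $K$-theory along the field $\{C^*_\lambda(\tilde G_t)\}$. That conjecture was proved for all almost connected groups by Chabert, Echterhoff and Nest \cite{CEN}, by methods that do not compare the two duals.

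For connected $\tilde G$, Higson \cite{Higson} turned Mackey's proposal into a bijection $\Phi$ and derived the conjecture from it. Afgoustidis \cite{Afg19,Afg21} did the same for real reductive groups, and the picture has since been refined in \cite{HR,CHR,AC}. These works impose conditions on the components that an arbitrary finite extension need not satisfy. The general finite extension was treated by Skukalek \cite{Skukalek}, who proved three things.
\begin{enumerate}
\item The tempered dual of $\tilde G$ is in bijection with the unitary dual of $\tilde G_0$, compatibly with $\Phi$ under restriction \cite[Theorem 3.5]{Skukalek}.
\item The subquotients that minimal $K$-types define in $C^*_\lambda(\tilde G)$ and $C^*(\tilde G_0)$ are Morita equivalent to one and the same twisted crossed product. The corresponding subquotients of the field are Morita equivalent to constant fields \cite[Theorems 4.9 and 5.4]{Skukalek}.
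\item Evaluation of sections at any $t$ is an isomorphism in $K$-theory \cite[Theorem 5.5]{Skukalek}.
\end{enumerate}
His proof starts from Higson's theorems. For (1) it runs the Mackey machine on both sides and compares Schur multipliers. For (2) it makes a separate argument, writing the group algebras as twisted crossed products and carrying the twisted action through each step of Higson's analysis.

This article derives all three statements from a single application of Frobenius reciprocity and Schur's lemma, Proposition~\ref{key}. We assume none of the theorems of Higson or Skukalek just described. The substantial inputs are classical: the description of the tempered dual of $G$ by the principal series, Mackey's description of the dual of $G_0$, and Kaplansky's Stone-Weierstrass theorem. Projective representations and twisted crossed products appear only when we translate our finished results into the language of \cite{Skukalek}.

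Section 2 recalls the representations of the identity components. In Section 3 we compute the intertwining operators between the representations induced from them, find that the answer does not involve $t$, and deduce (1). In Section 4 the same computation identifies a full corner of each subquotient with an explicit algebra of invariant matrix-valued functions. Section 5 lets $t$ vary and completes the proofs of (2) and (3).

Several ingredients are borrowed. The parametrization in Section 2, the filtration by minimal $K$-types and the final $K$-theory argument are Higson's, and the integral in Lemma~\ref{RL} follows \cite{Higson,HR}. The equivariance of $\Phi$ and the grouping of $K$-types into orbits come from \cite{Skukalek}, where intertwining operators are also normalized on a highest weight vector. Studying intertwining operators on minimal $K$-types is an idea of Vogan \cite{Vogan}. Descriptions of reduced $C^*$-algebras by invariant operator-valued functions are familiar from \cite{Wassermann,CCH}, and corners of this kind occur in \cite{Bradd}. What we add is the identification of the intertwining operators with right translations, for the disconnected group and for all $t$ at once, and the proof that results from it.

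\section{Representations of the Identity Components}

We keep the notation of the introduction, and put $V = \LieG/\LieK$, $G_0 = K \ltimes V$ and $G_t = G$ for $t>0$. The group $\tilde K$ meets every component of $\tilde G$, so that
\[ F = \tilde G/G = \tilde K/K = \tilde G_t/G_t. \]
We write $\bar y$ for the class of $y$ in $F$. The formula $(y\cdot\pi)(g) = \pi(y^{-1}gy)$ defines actions of $F$ on $\widehat K$ and on the tempered dual $\widehat{(G_t)}_\lambda$. For $t=0$ this is the whole unitary dual, since $G_0$ is amenable.

The structure theory we need is in \cite{Knapp}. The Killing form of the real Lie algebra $\LieG$ is $\tilde K$-invariant, and identifies $V$ with the orthogonal complement $\LieP = i\LieK$ of $\LieK$. Fix an Iwasawa decomposition $G = KAN$ with $\LieA \subseteq \LieP$. Then $M = Z_K(\LieA)$ is a maximal torus of $K$. We extend each $\nu \in \LieA^*$ to $V$ by zero on $\LieA^\perp$, which is the image of $\LieN$. The group
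\[ L = N_{\tilde K}(\LieA) \]
normalizes $M$ and so acts on $\widehat M \times \LieA^*$. It meets every component of $\tilde K$, because the maximal abelian subspaces of $\LieP$ are conjugate under $K$. The Weyl group is $W = (L \cap K)/M$.

For $\sigma \in \widehat M$, let $\tau_\sigma \in \widehat K$ have extremal weight $\sigma$. We define the \textit{norm} of $\tau_\sigma$ to be the length $|\sigma|$ given by the Killing form. It is constant on $F$-orbits. Recall that the longest weights of an irreducible representation of a compact connected group are its extremal weights, and that they have multiplicity one. Now put
\[ I^t_{\sigma,\nu} = \Ind_{MAN}^{G} \sigma \otimes e^{i\nu/t} \otimes 1 \quad (t>0), \qquad I^0_{\sigma,\nu} = \Ind_{M \ltimes V}^{G_0} \sigma \otimes e^{i\nu}. \]
Each of these restricts on $K$ to $\Ind_M^K \sigma$. By Frobenius reciprocity it contains $\tau_\sigma$ exactly once, and its other $K$-types have strictly larger norm. Let $\pi^t_{\sigma,\nu}$ be the subrepresentation generated by this \textit{minimal $K$-type}.

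We use two classical theorems; see \cite[Section 3]{HR} for a summary.
\begin{itemize}
\item[(A)] The representations $I^1_{\sigma,\nu}$ are irreducible and tempered, they exhaust $\widehat G_\lambda$, and two of them are equivalent exactly when their parameters are $W$-conjugate \cite{HC,Wallach,CCH}.
\item[(B)] The representations $\Ind_{K_\nu \ltimes V}^{G_0} \rho \otimes e^{i\nu}$, with $\nu \in V^*$ and $\rho \in \widehat{K_\nu}$, are irreducible, they exhaust $\widehat{G_0}$, and two of them are equivalent exactly when the pairs $(\nu,\rho)$ are $K$-conjugate \cite[Chapter 3]{Mackey76}.
\end{itemize}
The next statement combines \cite[Theorem 2.4]{Higson} and \cite[Proposition 3.2]{Skukalek}. We include the proof.

\begin{prop}\label{connected}
For each $t \in [0,1]$, the map $(\sigma,\nu) \mapsto \pi^t_{\sigma,\nu}$ induces a bijection from $(\widehat M \times \LieA^*)/W$ onto $\widehat{(G_t)}_\lambda$. Moreover $y \cdot \pi^t_{\sigma,\nu} \cong \pi^t_{y\sigma,y\nu}$ for all $y \in L$.
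\end{prop}

\begin{proof}
For $t>0$ the first assertion is (A). Let $t=0$. Each $K$-orbit in $V^*$ meets $\LieA^*$ in one $W$-orbit. For $\nu \in \LieA^*$ the group $K_\nu$ is the centralizer of a subtorus of $M$, so it is connected, with maximal torus $M$ and Weyl group $W_\nu$. Let $\rho_\sigma \in \widehat{K_\nu}$ have extremal weight $\sigma$. By (B), the representations $\Ind_{K_\nu \ltimes V}^{G_0} \rho_\sigma \otimes e^{i\nu}$ parametrize $\widehat{G_0}$ by $(\widehat M \times \LieA^*)/W$. Such a representation lies in $I^0_{\sigma,\nu}$ by induction in stages. It contains $\tau_\sigma$, because the $K_\nu$-constituent of $\tau_\sigma$ having the weight $\sigma$ has no longer weight, and so is $\rho_\sigma$. It is therefore $\pi^0_{\sigma,\nu}$.

The second assertion holds by transport of structure if $t=0$, or if $y$ normalizes $N$. We can arrange the latter by multiplying $y$ on the left by an element of $L \cap K$, and this changes the class of neither side.
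\end{proof}

Higson's bijection is $\Phi(\pi^1_{\sigma,\nu}) = \pi^0_{\sigma,\nu}$. By the proposition it is $F$-equivariant.

Finally we recall the deformation $\cG = \bigsqcup_t \tilde G_t$, as presented in \cite[Section 2]{HR}. For $H \in \LieA$ and $Y \in \LieN$, put $s_t(H,Y) = \exp(tH)\exp(tY)$ if $t>0$, and let $s_0(H,Y)$ be the class of $H+Y$ in $V$. Then $(t,k,H,Y) \mapsto k\,s_t(H,Y)$ is a diffeomorphism from $[0,1] \times \tilde K \times \LieA \times \LieN$ onto $\cG$, and the group operations are smooth. The groups $\tilde G_t$ are unimodular, with Haar measures $e^{2t\delta(H)}\,dk\,dH\,dY$, where $\delta$ is the half-sum of the roots of $\LieA$ in $\LieN$. The algebra $C^*_\lambda(\cG)$ of continuous sections of the field $\{C^*_\lambda(\tilde G_t)\}$ is the completion of $C_c(\cG)$ in the norm $\sup_t \|\varphi_t\|$.

\section{Extension of Higson's Bijection using Right Translations}

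We begin with elementary Clifford theory. Let $\tilde\pi$ be an irreducible unitary representation of $\tilde G_t$. Then $F$ acts on the commutant of $\tilde\pi(G_t)$ and fixes only the scalars. The translates of a nonzero projection in the commutant thus add up to a scalar that is at least $1$, so there are at most $|F|$ mutually orthogonal such projections. Hence $\tilde\pi|_{G_t}$ contains an irreducible representation $\pi$. By Frobenius reciprocity $\tilde\pi$ is a summand of $\Ind_{G_t}^{\tilde G_t}\pi$, and its constituents on $G_t$ are the members of the orbit $F\cdot\pi$, with equal multiplicities. Restriction and induction preserve weak containment in the regular representation \cite{Fell}, so $\tilde\pi$ is tempered if and only if $\pi$ is.

It follows that the tempered dual of $\tilde G_t$ is partitioned into sets $\tilde X^t_\cO$, one for each $F$-orbit $\cO \subseteq \widehat K$, according to the minimal $K$-types of the constituents. Fix $\cO$ and a member $\tau = \tau_\sigma$ of it. Then $\tilde X^t_\cO$ consists precisely of the irreducible summands of the representations
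\[ \Pi^t_\nu = \Ind_{G_t}^{\tilde G_t} \pi^t_{\sigma,\nu}, \qquad \nu \in \LieA^*. \]

We realize $\Pi^t_\nu$ inside $\Ind_{G_t}^{\tilde G_t} I^t_{\sigma,\nu}$. For every $t$ and $\nu$, the latter acts on the Hilbert space
\[ \cH = \{ \xi \in L^2(\tilde K) \mid \xi(xm) = \sigma(m)^{-1}\xi(x) \text{ for all } m \in M \}, \]
with $\tilde K$ acting by left translations $\ell(y)$. The functions supported in a component $f \in F$ form a $G_t$-invariant subspace, which carries $f \cdot I^t_{\sigma,\nu}$. Let $E_f$ be its minimal $K$-type. This is an irreducible $K$-module of class $f\cdot\tau$, and it generates $f\cdot\pi^t_{\sigma,\nu}$ under $G_t$. The finite-dimensional space
\[ E = \bigoplus_{f \in F} E_f \]
therefore generates $\Pi^t_\nu$. Since all other $K$-types have larger norm, $E$ is the sum of the isotypical components of $\cH$ with type in $\cO$. It does not depend on $t$ or $\nu$.

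\begin{defn}
Let $\Gamma = \{\gamma \in L \mid \gamma\sigma = \sigma\}$. For $\gamma \in \Gamma$ and $\xi \in E$, put $(R_\gamma \xi)(x) = \xi(x\gamma)$.
\end{defn}

Right translation by $\gamma$ preserves $\cH$ because $\gamma$ fixes $\sigma$, and it preserves $E$ because it commutes with $\ell$. Thus $R$ is a unitary representation of $\Gamma$ on $E$, and
\begin{equation}\label{blocks}
\ell(y)E_f = E_{\bar y f}, \qquad R_\gamma E_f = E_{f\bar\gamma^{-1}}.
\end{equation}
Proposition~\ref{connected} shows that, for every $t$,
\begin{equation}\label{criterion}
\pi^t_{\sigma,\nu} \cong f\cdot\pi^t_{\sigma,\nu'} \iff \text{there is } \gamma \in \Gamma \text{ with } \bar\gamma = f^{-1} \text{ and } \gamma\nu = \nu'.
\end{equation}

\begin{prop}\label{key}
For all $t \in [0,1]$ and $\nu,\nu' \in \LieA^*$, restriction to $E$ is an isomorphism
\[ \Hom_{\tilde G_t}(\Pi^t_\nu,\Pi^t_{\nu'}) \overset\cong\longrightarrow \operatorname{span}\{ R_\gamma \mid \gamma \in \Gamma,\ \gamma\nu = \nu' \}. \]
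\end{prop}

\begin{proof}
An intertwining operator preserves $E$, and is determined by its restriction because $E$ generates $\Pi^t_\nu$. By Frobenius reciprocity,
\[ \Hom_{\tilde G_t}(\Pi^t_\nu,\Pi^t_{\nu'}) = \bigoplus_{f \in F} \Hom_{G_t}(\pi^t_{\sigma,\nu}, f\cdot\pi^t_{\sigma,\nu'}), \]
and the operators in the summand $f$ carry $E_1$ into $E_f$. This summand is a line if there is a $\gamma$ as in \eqref{criterion}, and is zero otherwise. Take any such $\gamma$, and let $T$ span the line. Both $T$ and $R_\gamma$ restrict to nonzero $K$-maps $E_1 \to E_f$, so they are proportional on $E_1$ by Schur's lemma. Both commute with $\ell(\tilde K)$, so they are proportional on $E$.
\end{proof}

In particular, the commutant of $\Pi^t_\nu$ is the finite-dimensional $*$-algebra spanned by $R(\Gamma_\nu)$, where $\Gamma_\nu$ is the stabilizer of $\nu$. The irreducible summands of $\Pi^t_\nu$ thus correspond to the minimal projections $e$ of this algebra. Let $\Pi^t_{\nu,e}$ be the summand generated by $eE$.

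\begin{thm}\label{bijection}
The formula $\tilde\Phi(\Pi^1_{\nu,e}) = \Pi^0_{\nu,e}$, applied for each orbit $\cO$, defines a bijection
\[ \tilde\Phi : \widehat{\tilde G}_\lambda \overset\cong\longrightarrow \widehat{\tilde G_0}. \]
A representation $\pi \in \widehat G_\lambda$ occurs in $\tilde\pi|_G$ if and only if $\Phi(\pi)$ occurs in $\tilde\Phi(\tilde\pi)|_{G_0}$.
\end{thm}

\begin{proof}
The $\Pi^t_{\nu,e}$ exhaust $\tilde X^t_\cO$. By Proposition~\ref{key}, $\Pi^t_{\nu,e} \cong \Pi^t_{\nu',e'}$ if and only if $e'R_\gamma e \neq 0$ for some $\gamma \in \Gamma$ with $\gamma\nu = \nu'$. This condition does not involve $t$, so $\tilde\Phi$ is well defined and bijective. The constituents of $\Pi^t_{\nu,e}$ on $G_t$ form the orbit $F\cdot\pi^t_{\sigma,\nu}$, and $\Phi$ is equivariant.
\end{proof}

Although we shall not need the fact, $\tilde\Phi$ is the bijection of \cite{Skukalek}. To see this, let $F_\pi$ be the stabilizer of $\pi^t = \pi^t_{\sigma,\nu}$ in $F$, and let $\tilde K_\pi$ be its preimage in $\tilde K$. Skukalek pairs the representations $\Ind U^t \otimes \rho$ for $t=1$ and $t=0$, where $U^t$ is a projective extension of $\pi^t$ to its stabilizer in $\tilde G_t$ and $\rho$ is a projective representation of $F_\pi$. He normalizes $U^t$ so that chosen representatives of $F_\pi$ in $\Gamma_\nu$ fix the $\sigma$-weight vectors of $E_1$. By Schur's lemma, the resulting projective action $U$ of $\tilde K_\pi$ on $E_1$ is independent of $t$. Now consider, as a $\tilde K_\pi$-module, the $\tau$-isotypical part of the $\pi^t$-isotypical part of a representation. For $\Ind U^t\otimes\rho$ it is $U \otimes \rho$, which determines $\rho$. For $\Pi^t_{\nu,e}$ it is $e\bigoplus_{f \in F_\pi}E_f$. Neither depends on $t$, so the two pairings agree.

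\section{Analysis of Subquotients using the Stone-Weierstrass Theorem}

For each orbit $\cO$, let $p_\cO \in C^*(K)$ be the projection onto the isotypical components with type in $\cO$. It is a multiplier of each $C^*_\lambda(\tilde G_t)$ and of $C^*_\lambda(\cG)$.

\begin{defn}\label{subquotients}
List the orbits as $\cO_1,\cO_2,\dots$ in order of nondecreasing norm. Let $J^t_n$ be the closed ideal of $C^*_\lambda(\tilde G_t)$ generated by $p_{\cO_1},\dots,p_{\cO_n}$, with $J^t_0 = 0$. For $\cO = \cO_n$, put $\tilde C^t_\cO = J^t_n/J^t_{n-1}$.
\end{defn}

A member of $\tilde X^t_\cO$ contains the $K$-types in $\cO$, and its other $K$-types have larger norm. The spectrum of $\tilde C^t_\cO$ is therefore $\tilde X^t_\cO$. The ordering by convex hulls used in \cite{Skukalek} leads to the same spectra, since every $K$-type of $I^t_{\sigma,\nu}$ has $\sigma$ as a weight. A subquotient is determined by its spectrum, so $\tilde C^1_\cO$ and $\tilde C^0_\cO$ are the algebras studied there.

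Fix $\cO = \cO_n$ and write $p = p_\cO$. By construction $p$ is a full projection for $\tilde C^t_\cO$, which is thus Morita equivalent to $p\tilde C^t_\cO p$. The representation $\Pi^t_\nu$ vanishes on $J^t_{n-1}$ and sends $p$ to the projection onto $E$. For $a \in C^*_\lambda(\tilde G_t)$ we put
\[ \widehat a(\nu) = \Pi^t_\nu(pap)|_E \in \End(E). \]
Then $\|\widehat a(\nu)\| \leq \|a\|$, and $a \mapsto \widehat a(\nu)$ induces a representation of $p\tilde C^t_\cO p$ on $E$.

\begin{lem}\label{RL}
For $a \in C^*_\lambda(\cG)$, the function $(t,\nu) \mapsto \widehat{a_t}(\nu)$ belongs to $C_0([0,1] \times \LieA^*, \End(E))$.
\end{lem}

\begin{proof}
We may assume that $a = \varphi \in C_c(\cG)$. In the induced picture, a vector $\xi \in \cH$ extends to $\tilde G_t$ by $\xi(k\,s_t(H,Y)) = e^{-t\delta(H)-i\nu(H)}\xi(k)$. The operator of $\varphi_t$ sends it to the function $x \mapsto \int \varphi_t(xg^{-1})\xi(g)\,dg$. It is therefore the integral operator on $\tilde K$ with kernel
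\[ (x,k) \longmapsto \int_{\LieA}\int_{\LieN} \varphi_t\bigl(x\,s_t(H,Y)^{-1}k^{-1}\bigr)\,e^{t\delta(H)}\,e^{-i\nu(H)}\,dY\,dH. \]
The factor preceding $e^{-i\nu(H)}$ is continuous and compactly supported in $(t,x,k,H,Y)$. Hence the kernel is continuous in $(t,x,k,\nu)$, and by the Riemann-Lebesgue lemma it tends to zero as $\nu \to \infty$, uniformly in the other variables.
\end{proof}

Evaluation $C^*_\lambda(\cG) \to C^*_\lambda(\tilde G_t)$ is surjective, so $\widehat a \in C_0(\LieA^*,\End(E))$ for all $a \in C^*_\lambda(\tilde G_t)$.

\begin{defn}
Let $D_\cO$ be the $C^*$-algebra of functions $d \in C_0(\LieA^*,\End(E))$ such that
\[ d(\gamma\nu) = R_\gamma\, d(\nu)\, R_\gamma^{-1} \qquad \text{for all } \gamma \in \Gamma,\ \nu \in \LieA^*. \]
\end{defn}

We shall use Kaplansky's Stone-Weierstrass theorem \cite{Kaplansky}, in the form given in \cite[11.1.6]{Dixmier}. It says that a $C^*$-subalgebra $B$ of a postliminal $C^*$-algebra $D$ equals $D$, provided that irreducible representations of $D$ remain irreducible on $B$ and inequivalent ones remain inequivalent.

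\begin{thm}\label{corner}
For every $t \in [0,1]$, the map $a \mapsto \widehat a$ is an isomorphism
\[ p\tilde C^t_\cO p \overset\cong\longrightarrow D_\cO. \]
In particular $\tilde C^1_\cO$ and $\tilde C^0_\cO$ are Morita equivalent to $D_\cO$, and $\tilde\Phi$ restricts to a homeomorphism $\tilde X^1_\cO \to \tilde X^0_\cO$.
\end{thm}

\begin{proof}
The map is injective, because every irreducible representation of $\tilde C^t_\cO$ is a summand of some $\Pi^t_\nu$. Let $B$ be its image. By Proposition~\ref{key} each $R_\gamma$ is the restriction of an intertwining operator from $\Pi^t_\nu$ to $\Pi^t_{\gamma\nu}$, so $B \subseteq D_\cO$.

Write $\epsilon_\nu$ for evaluation at $\nu$, a nondegenerate representation of $B$ and of $D_\cO$ on $E$. Compression by a full projection is an equivalence of categories of representations, and it takes $\Pi^t_\nu$ to $\epsilon_\nu|_B$. Proposition~\ref{key} therefore gives
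\[ \Hom_B(\epsilon_\nu,\epsilon_{\nu'}) = \operatorname{span}\{R_\gamma \mid \gamma\nu = \nu'\} \subseteq \Hom_{D_\cO}(\epsilon_\nu,\epsilon_{\nu'}). \]
So $B$ and $D_\cO$ have the same intertwining operators between evaluations. Every irreducible representation of $D_\cO$ is a summand of an evaluation \cite[2.10.2]{Dixmier}. These representations are thus finite-dimensional, and they remain irreducible and pairwise inequivalent on $B$. Kaplansky's theorem gives $B = D_\cO$.

The resulting homeomorphism $\tilde X^t_\cO \to \widehat{D_\cO}$ sends $\Pi^t_{\nu,e}$ to the summand $eE$ of $\epsilon_\nu$, whatever $t$ is. This proves the last assertion.
\end{proof}

When $\tilde G = G$, the space $E$ is an irreducible $K$-module and each $R_\gamma$ is a scalar, so that $D_\cO = C_0(\LieA^*/W_\sigma,\End(E))$. We recover Higson's theorem that $\nu \mapsto \pi^1_{\sigma,\nu}$ identifies $\LieA^*/W_\sigma$ homeomorphically with the set $X_\tau \subseteq \widehat G_\lambda$ of representations with minimal $K$-type $\tau$.

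It remains to recognize $D_\cO$ as the algebra in \cite[Theorem 4.9]{Skukalek}. Choose a model $V_\mu$ for each $\mu \in \cO$ and put
\[ Q_\cO = \bigoplus_{\mu \in \cO} C_0(X_\mu,\End(V_\mu)). \]
An element $y \in \tilde K$ acts on $Q_\cO$ by $(y\cdot q)(y\cdot\pi) = u\,q(\pi)u^*$ for $\pi \in X_\mu$, where $u$ is any unitary equivalence from $y \cdot V_\mu$ to $V_{y\cdot\mu}$. The twisting map is $k \mapsto \bigoplus_\mu \mu(k)$. The twisted crossed product $(\tilde K,K)\ltimes Q_\cO$ is the convolution algebra of functions $\phi : \tilde K \to Q_\cO$ with $\phi(ky) = \phi(y)\bigoplus_\mu\mu(k)^*$, convolution being a sum over $\tilde K/K$.

\begin{prop}\label{twisted}
The algebra $D_\cO$ is isomorphic to $(\tilde K,K) \ltimes Q_\cO$.
\end{prop}

\begin{proof}
For $f \in F$, let $D_f$ consist of those $d \in D_\cO$ whose values map $E_h$ into $E_{fh}$ for all $h \in F$. By \eqref{blocks}, $D_\cO = \bigoplus_f D_f$ and $D_{\bar y} = D_1\ell(y)$. Thus $\phi \mapsto \sum_{yK}\phi(y)\ell(y)$ is an isomorphism from $(\tilde K,K)\ltimes D_1$ onto $D_\cO$, where the action is conjugation by $\ell$ and the twisting map is $\ell|_K$.

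By \eqref{criterion} and the connected case, $(h,\nu) \mapsto h\cdot\pi^1_{\sigma,\nu}$ identifies $\bigsqcup_\mu X_\mu$ with the quotient of $F \times \LieA^*$ by the action $(h,\nu) \mapsto (h\bar\gamma^{-1},\gamma\nu)$ of $\Gamma$. Schur's lemma identifies $\End(E_h)$ canonically with $\End(V_{h\cdot\tau})$, compatibly with the $K$-maps $R_\gamma$. We obtain an isomorphism $Q_\cO \to D_1$ by sending $q$ to the block diagonal function whose block on $E_h$ is $\nu \mapsto q(h\cdot\pi^1_{\sigma,\nu})$. It matches the twisting maps. It also matches the actions, since $\ell(y)$ is a unitary equivalence from $y\cdot E_h$ to $E_{\bar yh}$.
\end{proof}

\section{The Continuous Field and its $K$-Theory}

Define ideals $\mathcal J_n$ and subquotients $\cC_\cO = \mathcal J_n/\mathcal J_{n-1}$ of $C^*_\lambda(\cG)$ as in Definition~\ref{subquotients}. Evaluation at $t$ maps $\mathcal J_n$ onto $J^t_n$, and hence $\cC_\cO$ onto $\tilde C^t_\cO$. As before, $p = p_\cO$ is a full projection for $\cC_\cO$.

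\begin{thm}\label{field}
The map sending $a$ to the function $t \mapsto \widehat{a_t}$ is an isomorphism
\[ p\,\cC_\cO\, p \overset\cong\longrightarrow C([0,1],D_\cO). \]
In particular, $\cC_\cO$ is Morita equivalent to $(\tilde K,K) \ltimes \bigoplus_{\mu \in \cO} C_0(X_\mu \times [0,1],\End(V_\mu))$.
\end{thm}

\begin{proof}
By Lemma~\ref{RL} and Theorem~\ref{corner}, the map takes values in $C([0,1],D_\cO)$. Every irreducible representation of $C^*_\lambda(\cG)$ factors through a fiber \cite[10.4.3]{Dixmier}. Those of $\cC_\cO$ therefore factor through some $\tilde C^t_\cO$, and the map is injective by Theorem~\ref{corner}. Its image is a closed $C[0,1]$-submodule whose values at each $t$ fill $D_\cO$. A partition of unity shows that the image is everything. The last assertion follows from Proposition~\ref{twisted}.
\end{proof}

We finish with the argument of \cite[Section 7]{Higson}.

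\begin{thm}\label{ktheory}
For every $t \in [0,1]$, evaluation at $t$ induces an isomorphism
\[ K_*(C^*_\lambda(\cG)) \overset\cong\longrightarrow K_*(C^*_\lambda(\tilde G_t)). \]
Consequently $\tilde G$ satisfies the Baum-Connes conjecture with trivial coefficients.
\end{thm}

\begin{proof}
By Theorems~\ref{corner} and~\ref{field}, the map $\cC_\cO \to \tilde C^t_\cO$ restricts on full corners to the evaluation $C([0,1],D_\cO) \to D_\cO$, which is a homotopy equivalence. The inclusion of a full corner is an isomorphism in $K$-theory, so $\cC_\cO \to \tilde C^t_\cO$ is one too. By the six-term exact sequence, the five lemma and induction on $n$, so is $\mathcal J_n \to J^t_n$. Every irreducible representation has a $K$-type, so the unions of these ideals are dense in $C^*_\lambda(\cG)$ and $C^*_\lambda(\tilde G_t)$. The first assertion now follows from the continuity of $K$-theory, and the second from Connes' reformulation of the conjecture \cite[Section II.10, Proposition 9]{Connes}.
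\end{proof}

\end{document}
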